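\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}%
  \z@\z@{-\fontdimen2\font}%
  {\normalfont\bfseries}}
\makeatother

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Affine maps and symmetric sets at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lenze's characterization of higher rank symmetric spaces, higher rank Euclidean buildings and products by affine maps. We show by elementary means that a Hadamard space carries an affine map other than a dilation exactly when its boundary has a non-trivial closed symmetric subset. As in the original proof, a rigidity theorem of Stadler then identifies the spaces.
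\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main result}

Let $f\colon X\to Y$ be a map of metric spaces. It is \textit{affine} if along each geodesic of $X$ it multiplies distances by a constant, and it is a \textit{dilation} if one constant serves for all geodesics. The space $X$ is \textit{affinely rigid} if dilations are the only affine maps defined on it, whatever the target.

By a \textit{Hadamard space} we mean a complete CAT$(0)$ space which is locally compact and geodesically complete. An isometric action is \textit{geometric} if it is properly discontinuous and cocompact. We give a new proof of the following result.

\begin{introthm}[Lenze \cite{Le}]\label{main}
For a Hadamard space $X$ with a geometric group action, the following are equivalent:
\begin{enumerate}
\item $X$ is not affinely rigid;
\item $X$ is a Riemannian symmetric space of rank at least two, a Euclidean building of rank at least two, or a non-trivial metric product.
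\end{enumerate}
\end{introthm}

Following \cite[Section 1.1]{St}, call a set $A\subset\partial X$ \textit{symmetric} if, whenever one end of a geodesic line lies in $A$, so does the other. Call it \textit{non-trivial} if $\emptyset\neq A\neq\partial X$. We deduce Theorem~\ref{main} from an equivalence in which no group appears.

\begin{introthm}\label{equiv}
A Hadamard space $X$ fails to be affinely rigid if and only if $\partial X$ has a non-trivial closed symmetric subset.
\end{introthm}

The ``only if'' part is contained in the argument of \cite{Le}. The ``if'' part appears to be new in this generality.

Affine maps from Riemannian manifolds to metric spaces were studied by Ohta \cite{Oh} and classified by Lytchak \cite{Ly}. Bennett, Mooney and Spatzier \cite{BMS} treated continuous affine maps between CAT$(0)$ spaces, and already regarded the scaling constants as a function on the boundary. Closed symmetric sets go back to Eberlein \cite{Eb}, who related them to the holonomy of Hadamard manifolds. In singular spaces they are central to Stadler's work \cite{StII,St} on Ballmann's Higher Rank Rigidity Conjecture.

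\subsection{General Strategy}

We share one deep ingredient with \cite{Le}.

\begin{theorem}[Stadler {\cite[Theorem A]{St}}]\label{stadler}
If a Hadamard space $X$ has a geometric group action and $\partial X$ has a non-trivial closed symmetric subset, then $X$ is a Riemannian symmetric space, a Euclidean building or a non-trivial metric product.
\end{theorem}

We do not reprove this theorem. It cannot be bypassed, since Theorems~\ref{main} and~\ref{equiv} together imply it. Everything else we use is standard: basic CAT$(0)$ geometry, the theorems of Baire and Lefschetz, and the Weyl chamber type of an ideal point. The two main steps of \cite{Le} are replaced as follows.

The first step is to show that affine maps are Lipschitz. In \cite{Le} this rests on the almost isometric charts of Lytchak and Nagano \cite{LN}, an inductive comparison of geodesic simplices with Euclidean ones, and a homology argument. In Section~\ref{sec_cont} we use no charts and no notion of dimension. Baire's theorem gives a point at which adjacent angles sum to $\pi$, and a fixed point argument shows that part of a geodesic simplex surrounds this point. We keep two ideas from \cite{Le}: bounding the map on a geodesic simplex, which builds on \cite{Oh,Ly}, and spreading the bound from one point to the whole space. Contracting a punctured space along geodesics is a familiar way to extend geodesics; see \cite[II.5.12]{BH} and \cite{LS}.

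The second step is to construct affine maps on the model spaces. In \cite{Le} this uses Lytchak's theorem \cite{Ly} for symmetric spaces, and a triangle inequality of Bennett and Schwer \cite{BS} for buildings. In Section~\ref{sec_bus} one formula covers both cases: a point is sent to the values of the Busemann functions centred in a symmetric set. On symmetric spaces, the resulting distances are the Finsler distances of Kapovich and Leeb \cite[Section 5.1]{KaL}. Our observation is that such a distance is affine for a reason that involves no flats or Weyl groups: it is convex in one variable and symmetric.

\section{Preliminaries}

\subsection{Metric spaces}
The facts collected here can be found in \cite{BH}. Geodesics have unit speed and are defined on non-degenerate intervals.

\paragraph{Affine maps}
For an affine map $f\colon X\to Y$ we write
\[D(y,z):=d_Y(f(y),f(z)).\]
Each geodesic $c$ then has a \textit{factor} $\rho(c)\geq0$ with $D(c(s),c(t))=\rho(c)|s-t|$. No continuity is assumed.

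\paragraph{CAT(0) spaces}
Let $X$ be a Hadamard space. Then $X$ is proper, and every segment or ray extends to a line. The segment $[y,z]$ is unique and depends continuously on its ends, and balls are convex \cite[II.1.4]{BH}.

Angles satisfy the triangle inequality and are at most the corresponding comparison angles. In particular, two angles of a triangle sum to at most $\pi$. The angle $\angle_x(p,q)$, defined for $p,q\ne x$, is continuous in $(p,q)$ and upper semicontinuous in $x$ \cite[II.3.3]{BH}. For rays $c,c'$ issuing from $x$ at angle $\alpha$, we have by \cite[II.3.1]{BH}
\begin{equation}\label{angle}
\lim_{r\to0}\frac{d(c(r),c'(r))}{r}=2\sin\frac{\alpha}{2}.
\end{equation}

\paragraph{Geodesic simplices}
Let $v_1,\dots,v_m\in X$, and let $\Delta$ be the standard simplex with vertices $e_1,\dots,e_m$. The \textit{geodesic simplex} $\sigma\colon\Delta\to X$ is defined inductively. Put $\sigma(e_1)=v_1$. For $s$ in the face spanned by $e_1,\dots,e_{j-1}$, map $[s,e_j]$ onto $[\sigma(s),v_j]$ at constant speed. The map $\sigma$ is continuous. By induction, a convex set containing the images of the vertices of a face contains the image of that face.

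\paragraph{The boundary}
Fix $x_0\in X$, and let $\gamma_\xi$ be the ray from $x_0$ to $\xi\in\partial X$. The boundary carries the cone topology, that is, the topology of pointwise convergence of the rays $\gamma_\xi$. It is compact. The \textit{Busemann function}
\[b_\xi(y):=\lim_{t\to\infty}\big(d(y,\gamma_\xi(t))-t\big)\]
is convex and $1$-Lipschitz in $y$, and continuous in $\xi$. For every ray $c$ with $c(\infty)=\xi$,
\begin{equation}\label{bus}
b_\xi(y)-b_\xi(c(0))=\lim_{t\to\infty}\big(d(y,c(t))-t\big);
\end{equation}
see \cite[II.8.13, II.8.20, II.8.22]{BH}. In particular, $b_\xi$ decreases at unit rate along $c$.

\subsection{Symmetric spaces and Euclidean buildings}\label{sec_type}

Let $X$ be a symmetric space of non-compact type, or a Euclidean building in the sense of Kleiner and Leeb \cite{KL}. Let $k$ be its rank and $W\subset O(k)$ its finite Weyl group. In a symmetric space, \textit{apartment} means maximal flat. We need two standard facts; see \cite[Sections 4.1, 4.2]{KL} and \cite[Section 2]{KLP}.
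\begin{itemize}
\item Every line lies in an apartment.
\item There is a continuous \textit{type map} $\theta\colon\partial X\to S^{k-1}/W$ which restricts to the quotient map on the boundary sphere of each apartment.
\end{itemize}
For a symmetric space, $\theta$ is the quotient of the unit sphere in $T_{x_0}X$ by the connected isotropy group. For a building, continuity comes from axiom EB1 of \cite{KL}, which bounds the distance between $\theta(\xi)$ and $\theta(\eta)$ by the comparison angle at $x_0$ between $\gamma_\xi(1)$ and $\gamma_\eta(1)$.

\section{Continuity of affine maps}\label{sec_cont}

In this section $X$ is a Hadamard space with more than one point. We first choose a good point of $X$.

\begin{lemma}\label{adjacent}
There is a point $x\in X$ such that
\[\angle_x(p,v)+\angle_x(q,v)=\pi\]
whenever $x$ is an interior point of $[p,q]$ and $v\neq x$.
\end{lemma}

\begin{proof}
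Let $P\subset X$ be countable and dense. It is meagre, as $X$ has no isolated points. The discontinuities of an upper semicontinuous function also form a meagre set. So Baire's theorem gives a point $x\notin P$ at which $z\mapsto\angle_z(p,v)$ is continuous for all $p,v\in P$. The same then holds for all $p,v\neq x$. Indeed,
\[|\angle_z(p,v)-\angle_z(p',v')|\leq\angle_z(p,p')+\angle_z(v,v'),\]
and by comparison the right side tends to $0$, uniformly for $z$ near $x$, as $p',v'\in P$ tend to $p,v$.

Now let $x$ be interior to $[p,q]$, and let $z\neq x$ tend to $x$ along $[x,q]$. The triangle with vertices $x,z,v$ gives
\[\angle_z(p,v)+\angle_x(q,v)=\angle_z(x,v)+\angle_x(z,v)\leq\pi.\]
In the limit, $\angle_x(p,v)+\angle_x(q,v)\leq\pi$. The reverse inequality is the triangle inequality for angles.
\end{proof}

\begin{lemma}\label{surround}
Let $x$ be as in Lemma~\ref{adjacent}. There are a geodesic simplex $\sigma\colon\Delta\to X$ and a compact set $K\subset\sigma(\Delta)\setminus\{x\}$ such that for every $y\in X$ there is $w\in K$ with $x\in[y,w]$.
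\end{lemma}

\begin{proof}
The unit sphere about $x$ is compact. Hence there are rays $c_1,\dots,c_m$ from $x$ such that every ray from $x$ makes an angle less than $\pi/6$ with one of them. By \eqref{angle}, for small $r>0$ the points $v_i:=c_i(r)$ satisfy
\begin{equation}\label{close}
\angle_x(v_i,v_j)<\pi/3\quad\Longrightarrow\quad d(v_i,v_j)<r.
\end{equation}
Let $\sigma$ be the geodesic simplex on $v_1,\dots,v_m$. Let $N\subset\Delta$ be the union of the faces whose vertices are mapped to points at pairwise distance less than $r$, and put $K:=\sigma(N)$.

Suppose that $s\in N$ has barycentric coordinate $s_i>0$. By convexity of balls, $d(\sigma(s),v_i)<r=d(x,v_i)$. Thus $x\notin K$, and comparison gives
\begin{equation}\label{acute}
\angle_x(\sigma(s),v_i)<\pi/2.
\end{equation}

For $z\neq x$, put $a_i(z):=\max\{0,\angle_x(z,v_i)-5\pi/6\}$. Extend $[z,x]$ past $x$ to a point $z'$. By Lemma~\ref{adjacent}, $a_i(z)>0$ exactly when $\angle_x(z',v_i)<\pi/6$. Such indices $i$ exist, and by \eqref{close} they span a face of $N$. So we have a continuous map
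\[T\colon X\setminus\{x\}\to N,\qquad T(z):=\frac{\sum_i a_i(z)e_i}{\sum_i a_i(z)}.\]
If $s\in N$ and $s_i>0$, then $a_i(\sigma(s))=0$ by \eqref{acute}. Therefore the map $T\circ\sigma\colon N\to N$ has no fixed point.

Suppose that for some $y$ all segments $[y,w]$ with $w\in K$ miss $x$. Sliding along them contracts $K$ to $y$ within $X\setminus\{x\}$. Then $T\circ\sigma\colon N\to N$ is homotopic to a constant map, so its Lefschetz number is $1$. As $N$ is a finite simplicial complex, the Lefschetz theorem \cite[Theorem 2C.3]{Ha} yields a fixed point, a contradiction.
\end{proof}

\begin{proposition}\label{lip}
Every affine map $f\colon X\to Y$ is Lipschitz.
\end{proposition}

\begin{proof}
Take $x$, $\sigma$ and $K$ as in Lemma~\ref{surround}. For $p\in[y,z]$ we have $D(y,p)+D(p,z)=D(y,z)$, and hence
\[2D(x,p)\leq D(x,y)+D(x,z)+D(y,z)\leq 2D(x,y)+2D(x,z).\]
By induction on the number of vertices, $D(x,\cdot)\leq M:=\sum_iD(x,v_i)$ on $\sigma(\Delta)$.

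Given $y\neq x$, choose $w\in K$ with $x\in[y,w]$. Since $f$ is affine on $[y,w]$,
\[\frac{D(x,y)}{d(x,y)}=\frac{D(x,w)}{d(x,w)}\leq L:=\frac{M}{d(x,K)}.\]
For any ray $c$ and any $t>0$ it follows that
\[\rho(c)\,t\leq D(c(0),x)+D(x,c(t))\leq 2L\,d(x,c(0))+Lt,\]
so $\rho(c)\leq L$. Every segment extends to a ray, and thus $f$ is $L$-Lipschitz.
\end{proof}

\section{Affine maps from symmetric sets}\label{sec_bus}

For a compact space $A$, let $C(A)$ be the space of continuous real functions on $A$ with the maximum norm.

\begin{proposition}\label{construct}
Let $X$ be a Hadamard space, and let $A\subset\partial X$ be non-empty, closed and symmetric. Then the map
\[f\colon X\to C(A),\qquad f(y)(\xi):=b_\xi(y),\]
is affine, and $\rho(\gamma_\eta)=1$ if and only if $\eta\in A$.
\end{proposition}

\begin{proof}
Let $y,z\in X$ and $\xi\in A$. Choose a line $c$ with $c(0)=z$ and $c(\infty)=\xi$. Its other end $\xi'$ lies in $A$. Since $d(y,c(t))+d(y,c(-t))\geq2t$, formula \eqref{bus} gives
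\[b_\xi(z)-b_\xi(y)\leq b_{\xi'}(y)-b_{\xi'}(z).\]
The absolute value in the maximum norm can therefore be dropped:
\begin{equation}\label{max}
D(y,z)=\|f(y)-f(z)\|=\max_{\xi\in A}\big(b_\xi(y)-b_\xi(z)\big).
\end{equation}
So $D$ is convex in its first variable and, being symmetric, in its second.

Let $p\in[y,z]$ with $d(y,p)=t\,d(y,z)$. Convexity gives
\[D(y,p)\leq t\,D(y,z),\qquad D(p,z)\leq(1-t)\,D(y,z),\]
and the triangle inequality forces equality in both. Thus the ratio $D/d$ is unchanged when a segment is shortened at one end. It is therefore the same for all subsegments of a geodesic, which means that $f$ is affine.

Since $b_\xi(x_0)=0$, formula \eqref{max} shows that for $t>0$
\[\rho(\gamma_\eta)\,t=\max_{\xi\in A}\big(-b_\xi(\gamma_\eta(t))\big)\leq t,\]
with equality if $\eta\in A$. Conversely, suppose that $\rho(\gamma_\eta)=1$, and choose $\xi_t\in A$ with $b_{\xi_t}(\gamma_\eta(t))=-t$. Follow $\gamma_\eta$ up to time $t$, and then the ray from $\gamma_\eta(t)$ to $\xi_t$. The $1$-Lipschitz function $b_{\xi_t}$ decreases at unit rate along this path, so the path is a ray, namely $\gamma_{\xi_t}$. Hence $\xi_t\to\eta$ as $t\to\infty$, and $\eta\in A$ because $A$ is closed.
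\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{equiv}]
If $A$ is a non-trivial closed symmetric set, then the affine map of Proposition~\ref{construct} has factor $1$ on some rays and not on others. So it is not a dilation.

For the converse we shorten the argument of \cite[Section 5]{Le}. Let $f\colon X\to Y$ be affine and not a dilation. By Proposition~\ref{lip} it is Lipschitz, so
\[\varphi(\xi):=\rho(\gamma_\xi)=D(x_0,\gamma_\xi(1))\]
is a continuous function on $\partial X$. If $c$ is any ray with $c(\infty)=\xi$, then
\[|\rho(c)-\varphi(\xi)|\,t\leq D(c(0),x_0)+D(c(t),\gamma_\xi(t)).\]
The right side is bounded in $t$, so $\rho(c)=\varphi(\xi)$. Consequently every line $c$ satisfies
\[\varphi(c(-\infty))=\rho(c)=\varphi(c(\infty)).\]
The level sets of $\varphi$ are thus closed and symmetric. As every segment lies on a line and $f$ is not a dilation, $\varphi$ is not constant. Any non-empty level set is then non-trivial.
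\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (1). By Theorem~\ref{equiv}, $\partial X$ has a non-trivial closed symmetric subset. By Theorem~\ref{stadler}, $X$ is a symmetric space, a Euclidean building or a non-trivial product. In a symmetric space or building of rank one, any two ideal points are joined by a line, so there is no non-trivial symmetric set. This gives (2).

Assume (2). If $X=X_1\times X_2$ is a non-trivial product, the projection to $X_1$ is affine \cite[I.5.3]{BH}, and both $0$ and $1$ occur as factors. This covers the symmetric spaces of higher rank that have a Euclidean factor. In the remaining cases, Section~\ref{sec_type} applies with $k\geq2$. Pick $u\in S^{k-1}$ and put
\[A:=\theta^{-1}\big(\{Wu,W(-u)\}\big).\]
This set is closed. It is symmetric because the ends of a line are opposite points in the boundary sphere of an apartment. It is non-trivial because $\theta$ maps onto the infinite set $S^{k-1}/W$. Theorem~\ref{equiv} now gives (1).
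\end{proof}

\section{Remarks on the assumptions and an open question}

In \cite{Le}, a symmetric set is required to contain every point at Tits distance at least $\pi$ from one of its points. For closed sets the two definitions agree \cite[Section 3]{StII}. One can also see directly that the level sets of $\varphi$ have this stronger property. If $\xi,\eta$ are at Tits distance at least $\pi$, then $d(\gamma_\xi(t),\gamma_\eta(t))/t\to2$ \cite[II.9]{BH}. By comparison, the midpoint $m_t$ of $[\gamma_\xi(t),\gamma_\eta(t)]$ satisfies $d(x_0,m_t)=o(t)$. Since $D(m_t,\gamma_\xi(t))=D(m_t,\gamma_\eta(t))$, we get $|\varphi(\xi)-\varphi(\eta)|\,t\leq2D(x_0,m_t)=o(t)$.

Proposition~\ref{lip} needs local compactness: a discontinuous linear functional on a Hilbert space is affine. Theorem~\ref{equiv} needs geodesic completeness: a Euclidean disc has empty boundary at infinity and is not affinely rigid.

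The group action enters only through Theorem~\ref{stadler}. Lenze asks in \cite[Section 6]{Le} whether it can be dropped from Theorem~\ref{main}. By Theorem~\ref{equiv}, this is the same as asking whether it can be dropped from Stadler's theorem. We leave this question open.

\end{document}
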